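\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\newcommand{\0}{\emptyset}
\newcommand{\tp}{\otimes}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AO}{\mathcal{A}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\CeqP}{\mathsf{C}_{=}\mathsf{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\sgn}{sgn}

\title{Antipodes and the Cube Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Humpert and Martin wrote the antipode of a graph as a cancellation-free sum involving acyclic orientations. We extend their formula to every commutative linearized Hopf monoid that satisfies a simple rule, the \emph{cube condition}. The result contains the known formulas for generalized permutahedra and for lattices of order ideals. We then show that the hypothesis is best possible. For any linearized Hopf monoid, the networks obtained by superposing its objects either obey our formula or have no cancellation-free antipode formula at all, unless the polynomial hierarchy collapses. Under the same assumption, there is no such formula for 3-uniform hypergraphs.
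\end{abstract}

\maketitle

\section{Introduction}

The \emph{antipode problem} for a combinatorial Hopf algebra or Hopf monoid asks for a formula for the antipode in which no terms cancel \cite[\S8.4.2]{AM}. For graphs it was solved by Humpert and Martin \cite[Thm.~3.1]{HM}, who proved that
\begin{equation}\label{HM-formula}
S(G)=\sum_{F}(-1)^{n-\rk(F)}\,a(G/F)\,G_{V,F}.
\end{equation}
Here $G$ has vertex set $V$ of size $n$, the sum is over the flats $F$ of $G$, and $a(G/F)$ is the number of acyclic orientations of the contraction.

Their theorem has been extended in several directions. Benedetti and Sagan \cite{BS} reproved it by a sign-reversing involution, and Benedetti, Hallam and Machacek \cite{BHM} treated simplicial complexes under disjoint union. Aguiar and Ardila \cite{AA} solved the problem for generalized permutahedra, using the convexity of normal cones. Marshall and Martin \cite{MM} solved it for lattices of order ideals, where convexity fails. Benedetti and Bergeron \cite{BB} solved it for Hadamard products with linear orders. They also reduced the commutative and cocommutative linearized case to hypergraphs, but their formula for hypergraphs still has cancellation \cite{BBM}. Recently Foissy \cite{Foissy} expressed antipode coefficients as values of universal polynomial invariants, noting that even their signs are unclear in the hypergraph setting \cite[\S7.2.6]{Foissy}.

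In this paper, we determine how far \eqref{HM-formula} extends. We prove (Theorem~\ref{antipode-theorem}) that
$$S(x)=\sum_y(-1)^{c(y)}a(x,y)\,y$$
in every commutative linearized Hopf monoid that satisfies the \emph{cube condition} \eqref{cube} or its mirror image. Here $c(y)$ is the number of components of $y$, and $a(x,y)$ counts commutation classes of words, which take the place of acyclic orientations. Neither cocommutativity nor convexity is required. The formulas of \cite{HM,BHM,MM} and the formula for generalized permutahedra are special cases.

Our second result is a converse. A graph is a superposition of edges, and one can superpose the objects of any linearized Hopf monoid in the same way to form \emph{networks}. Theorem~\ref{dichotomy} says that whenever the hypothesis of Theorem~\ref{antipode-theorem} fails, the antipode coefficients of networks can encode the difference between the numbers of solutions of any two Boolean formulas. Following Ikenmeyer, Pak and Panova \cite{IPP}, we take a cancellation-free formula to mean one that places the absolute values of the coefficients in $\sharpP$. In this sense, and provided that the polynomial hierarchy does not collapse, Theorem~\ref{antipode-theorem} covers every case in which networks have such a formula. In Section~\ref{applications} we deduce that the antipode problem has no solution for hypergraphs or for Boolean functions, under the same proviso.

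The proof of the formula combines the count of sources in \cite{HM} with a cancellation argument of Garside \cite{Garside}; the name of our condition is borrowed from Dehornoy's form of that argument \cite{Dehornoy}. The converse uses the interpretation of antipode coefficients as Euler characteristics \cite{AA}, together with gadgets of the kind used to classify constraint satisfaction problems \cite{BK,SW}.

\section{Hopf monoids}

\subsection{Basic definitions}
We recall what we need from \cite{AM,AA}. Let $\Ff$ be a field of characteristic 0. A connected \emph{Hopf monoid} $\HH$ has a vector space $\HH[I]$ for each finite set $I$, functorial in bijections, with $\HH[\0]=\Ff$. For $I=T\sqcup U$ it has a product and a coproduct
$$\mu_{T,U}:\HH[T]\tp\HH[U]\to\HH[I],\qquad \Delta_{T,U}:\HH[I]\to\HH[T]\tp\HH[U],$$
which are associative, coassociative and compatible. Compatibility means that the coproduct of a product is computed factor by factor. In particular $\Delta_{T,U}(u\cdot v)=u\tp v$ and $\Delta_{U,T}(u\cdot v)=v\tp u$, so $\mu_{T,U}$ is injective.

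As in \cite{BB}, we call $\HH$ \emph{linearized} if it comes with bases, preserved by relabeling, such that the following holds. Call the basis elements \emph{objects}. Then a product of objects is an object, and for an object $x$ the coproduct $\Delta_{T,\bar T}(x)$ is either zero or a tensor $x|_T\tp x/_T$ of two objects. All our Hopf monoids are connected and linearized. By coassociativity, $(x/_T)/_U=x/_{T\cup U}$ whenever the left side is defined.

For a set composition $F=F_1|\cdots|F_\ell$ of $I$, let $x_F=\mu_F\Delta_F(x)$, which is an object or zero. Empty blocks are ignored, and we abbreviate $A\cup B$ to $AB$. For $t\in\Rr^I$ we put $x_t=x_F$, where $F$ lists the level sets of $t$ in increasing order. For $I\neq\0$, the antipode is given by Takeuchi's formula and by a recursion:
\begin{equation}\label{takeuchi}
S(x)=\sum_F(-1)^{\ell(F)}x_F=-\sum_{T\neq\0}x|_T\cdot S(x/_T).
\end{equation}
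The last sum omits those $T$ for which the coproduct is zero. We write $S(x,y)$ for the coefficient of $y$ in $S(x)$. The isomorphism classes of objects span a Hopf algebra, whose antipode is induced by $S$. The graph algebra of \cite{HM} arises in this way.

\subsection{Components and the cube condition}
Let $\HH$ be commutative. Compatibility then gives
\begin{equation}\label{action}
(x_F)_G=x_{FG},
\end{equation}
where $FG$ lists the sets $F_i\cap G_j$ in lexicographic order. We say that $x$ \emph{splits} along a partition of $I$ if it is a product of objects on the blocks. Equivalently, $x_F=x$ for one, and hence every, ordering $F$ of the blocks. By \eqref{action}, there is a finest partition along which $x$ splits. Its blocks are the \emph{components} of $x$, and $c(x)$ is their number. Since products are injective, the components of $u\cdot v$ are those of $u$ together with those of $v$.

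We say that $\HH$ satisfies the \emph{cube condition} if, for all objects $x,y$ on a set $A\sqcup B\sqcup C$,
\begin{equation}\label{cube}
x_{AB|C}=x_{B|AC}=x_{BC|A}=y\quad\Longrightarrow\quad x=y.
\end{equation}
The \emph{mirror condition} is obtained by reversing the compositions:
\begin{equation}\label{mirror}
x_{C|AB}=x_{AC|B}=x_{A|BC}=y\quad\Longrightarrow\quad x=y.
\end{equation}
Both are trivial when one of $A,B,C$ is empty. In either hypothesis, $y$ splits along $\{A,B,C\}$. Graphs satisfy both conditions, because no edge meets three disjoint sets.

\section{A combinatorial antipode formula}

In this section $\HH$ is commutative. Fix an object $y$, and call its components \emph{letters}. We identify a set of letters with its union. Let $x$ be an object on a set of letters. A subset $T$ of these letters is \emph{initial} in $x$ if $\Delta_{T,\bar T}(x)\neq0$ and $x|_T=y|_T$. For disjoint sets of letters $T$ and $U$, coassociativity shows that
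\begin{equation}\label{hereditary}
TU\text{ is initial in }x\quad\Longrightarrow\quad T\text{ is initial in }x\text{, and }U\text{ is initial in }x/_T.
\end{equation}

A \emph{route} of $x$ is a word $w_1\cdots w_c$ that uses each of its letters once, in which every $w_m$ is initial in $x/_{w_1\cdots w_{m-1}}$. A \emph{swap} replaces a route $p\,ij\,q$ by $p\,ji\,q$, and is allowed when the pair $\{i,j\}$ is initial in $x/_p$. By \eqref{hereditary}, the result is again a route. Write $\sim$ for the equivalence relation generated by swaps. When $x$ and $y$ have the same ground set, let
$$\AO(x,y)=\{\text{equivalence classes of routes of }x\},\qquad a(x,y)=|\AO(x,y)|.$$

This number has a geometric meaning. Let $L_y\cong\Rr^{c(y)}$ be the space of all $t$ that are constant on each letter, and put
$$N(x,y)=\{t\in\Rr^I: x_t=y\}\subseteq L_y.$$
If $x_F=y$ and $G$ is a refinement of $F$ into sets of letters, then $x_G=(x_F)_G=y$. Therefore $N(x,y)$ is open in $L_y$. Routes are the chambers of the braid arrangement of $L_y$ that lie in $N(x,y)$, and swaps are the walls that lie in it. Removing faces of codimension at least 2 does not disconnect an open set, so $a(x,y)$ is the number of connected components of $N(x,y)$.

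\begin{thm}\label{antipode-theorem}
Let $\HH$ be a commutative linearized Hopf monoid that satisfies the cube condition or the mirror condition. Then for every object $x$,
$$S(x)=\sum_y(-1)^{c(y)}\,a(x,y)\,y,$$
where $y$ ranges over the objects with the same ground set as $x$.
\end{thm}

The sign depends only on the isomorphism class of $y$, so no cancellation occurs in the Hopf algebra either.

Passing to the opposite coproduct reverses compositions. This exchanges \eqref{cube} with \eqref{mirror}, and it changes neither $S$ nor $a(x,y)$. We may therefore assume the cube condition. It will be used in the following form.

\begin{lem}\label{cube-lemma}
Let $A,B,C$ be disjoint sets of letters. If $AB$ and $BC$ are initial in $x$, and $AC$ is initial in $x/_B$, then $ABC$ is initial in $x$.
\end{lem}

\begin{proof}
Let $T=ABC$. By \eqref{hereditary}, $B$ is initial in $x$, while $C$ is initial in $x/_{AB}$ and $A$ is initial in $x/_{BC}$. By coassociativity, $z=x|_T$ is defined and $z_{AB|C}=z_{B|AC}=z_{BC|A}=y|_T$. Now \eqref{cube} gives $z=y|_T$.
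\end{proof}

The next proof follows the pattern of \cite{Garside}.

\begin{lem}\label{garside}
Let $iu\sim jv$ be equivalent routes of $x$, with first letters $i$ and $j$.
\begin{enumerate}
\item If $i=j$, then $u\sim v$ as routes of $x/_i$.
\item If $i\neq j$, then $\{i,j\}$ is initial in $x$, and there is a route $p$ of $x/_{ij}$ such that $u\sim jp$ and $v\sim ip$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of letters. Write $iu\approx jv$ if the conclusion holds. This relation is reflexive, and it holds for routes that differ by a swap. So it is enough to show that it is transitive.

Suppose that $iu\approx jv\approx kw$. If $i=j$ or $j=k$, then $iu\approx kw$ is immediate. Otherwise $\{i,j\}$ and $\{j,k\}$ are initial in $x$, and
$$u\sim jp,\qquad ip\sim v\sim kq,\qquad w\sim jq$$
for some $p,q$. Apply the inductive hypothesis to the routes $ip\sim kq$ of $x/_j$.

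If $i=k$, we obtain $p\sim q$, and so $u\sim jp\sim jq\sim w$.

If $i\neq k$, then $\{i,k\}$ is initial in $x/_j$, and $p\sim kr$ and $q\sim ir$ for some $r$. By Lemma~\ref{cube-lemma}, $\{i,j,k\}$ is initial in $x$. By \eqref{hereditary}, $\{i,k\}$ is initial in $x$, and the swaps in
$$u\sim jkr\sim kjr,\qquad w\sim jir\sim ijr$$
are allowed. Thus $iu\approx kw$, with the common route $jr$.
\end{proof}

A \emph{source} of a class $\OO$ is the first letter of some route in $\OO$. Let $\src(\OO)$ be the set of sources.

\begin{lem}\label{sources}
Let $T$ be a set of letters. The number of classes $\OO\in\AO(x,y)$ with $T\subseteq\src(\OO)$ is $a(x/_T,\,y|_{\bar T})$ if $T$ is initial in $x$, and is zero otherwise.
\end{lem}

\begin{proof}
Suppose that $T$ is initial, and let $\tau$ be an ordering of $T$. By \eqref{hereditary}, for each route $u$ of $x/_T$ the word $\tau u$ is a route of $x$, and the letters of $\tau$ can be permuted freely by swaps. So $u\mapsto\tau u$ induces a map from $\AO(x/_T,y|_{\bar T})$ to the classes with $T\subseteq\src(\OO)$. This map is injective by Lemma~\ref{garside}(1).

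It remains to show that if $T\subseteq\src(\OO)$, then $T$ is initial and some route in $\OO$ begins with the letters of $T$. This is clear for $|T|\leq1$. Otherwise write $T=B\sqcup\{i,k\}$, and let $\beta$ be an ordering of $B$. By induction on $|T|$, the sets $B\cup\{i\}$ and $B\cup\{k\}$ are initial, and $\OO$ contains routes $\beta ip$ and $\beta kq$. Lemma~\ref{garside} shows first that $ip\sim kq$, and then that $\{i,k\}$ is initial in $x/_B$ and $\OO$ contains a route $\beta ikr$. Finally, $T$ is initial by Lemma~\ref{cube-lemma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{antipode-theorem}]
We use induction on the size of the ground set, the empty case being trivial. The term $x|_T\cdot S(x/_T)$ of \eqref{takeuchi} can involve $y$ only if $T$ is an initial set of letters. Let $|T|$ denote the number of letters in $T$. By induction and Lemma~\ref{sources},
\begin{align*}
S(x,y)&=-\sum_{T\neq\0\text{ initial}}(-1)^{c(y)-|T|}\,a(x/_T,\,y|_{\bar T})\\
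&=-(-1)^{c(y)}\sum_{\OO\in\AO(x,y)}\ \sum_{\0\neq T\subseteq\src(\OO)}(-1)^{|T|}.
\end{align*}
Every class has a source, so each inner sum equals $-1$.
\end{proof}

The classes have representatives that are easy to recognize, as in the normal form of Anisimov and Knuth \cite{AK} for partially commuting words. In a route $w_1\cdots w_c$, say that $w_l$ \emph{slides} to position $k<l$ if $\{w_m,w_l\}$ is initial in $x/_{w_1\cdots w_{m-1}}$ for all $k\leq m<l$.

\begin{cor}\label{normal-form}
Assume the cube condition, and order the letters totally. Then $a(x,y)$ is the number of routes in which no letter slides to a position held by a larger letter.
\end{cor}

\begin{proof}
By Lemma~\ref{garside}, a letter $j\neq i$ is a source of the class of $iu$ if and only if $\{i,j\}$ is initial and $j$ is a source of the class of $u$. Hence the letters that slide to position $k$ are the sources, other than $w_k$, of the class of $w_k\cdots w_c$. The stated condition says that each $w_k$ is the least source of that class. By Lemma~\ref{garside}(1), every class contains exactly one such route.
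\end{proof}

\subsection{Examples}
The following criterion places no restriction on the contraction $x/_T$.

\begin{prop}\label{criterion}
Suppose that each object $x$ has an associated graph $\Gamma(x)$, with the same ground set and the same components, and that $\Gamma(x|_T)=\Gamma(x)|_T$ whenever $x|_T$ is defined. Then the cube condition holds.
\end{prop}

\begin{proof}
Under the hypothesis of \eqref{cube}, $x|_{AB}=y|_{AB}$ splits along $\{A,B\}$, and $x|_{BC}$ splits along $\{B,C\}$. So no edge of $\Gamma(x)$ joins $B$ to $AC$, and $x=x_{B|AC}=y$.
\end{proof}

\begin{exa}
For a graph $G$, take $\Gamma(G)=G$. The object $y$ has a route only if $y=G_{V,F}$ for a flat $F$, and then $c(y)=n-\rk(F)$. The set $N(G,y)$ is the complement of the graphic arrangement of $G/F$, whose regions correspond to acyclic orientations. This gives \eqref{HM-formula}. Taking $\Gamma$ to be the 1-skeleton gives the formula of \cite{BHM} for simplicial complexes.
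\end{exa}

\begin{exa}
Let $x$ be a generalized permutahedron, possibly unbounded. Then $x_t$ is the face of $x$ on which $t$ is minimized, or zero if there is no such face \cite{AA}. For each face $y$, the set $N(x,y)$ is therefore convex of dimension $|I|-\dim y$. Under the hypothesis of \eqref{cube}, we have $x_{A|B|C}=x_{C|B|A}=y$. So $N(x,y)$ contains a pair of opposite vectors, hence contains $0$, and $x=y$. Theorem~\ref{antipode-theorem} becomes Aguiar and Ardila's formula $S(x)=\sum_y(-1)^{|I|-\dim y}y$, summed over the faces of $x$.
\end{exa}

\begin{exa}
A \emph{rooted digraph} is a simple digraph with a set of roots that no arc enters. Multiply by disjoint union, and let $x|_T$ be the induced rooted digraph. To form $x/_T$, declare every out-neighbor of $T$ a root, delete the arcs that enter roots, and delete $T$. This defines a commutative Hopf monoid. If we set to zero every object with a vertex that cannot be reached from a root, the forests span the Connes--Kreimer Hopf algebra.

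Proposition~\ref{criterion} applies, with $\Gamma(x)$ the underlying graph. A nonempty set $N(x,y)$ is cut out by conditions of three kinds. Each new root $v$ of $y$ imposes $t_v>\min_{u\to v}t_u$. Each arc $u\to v$ of $x$ whose head is not a root of $y$ imposes $t_u=t_v$ if it survives in $y$, and $t_u>t_v$ if it does not. These conditions are preserved by adding a constant to $t$ and by taking coordinatewise minima. The paths $\lambda\mapsto\min(t,t'+\lambda)$ then show that $N(x,y)$ is connected. Therefore
$$S(x)=\sum_y(-1)^{c(y)}y,$$
summed over the \emph{distinct} rooted digraphs of the form $x_F$. For the digraph $1\to3\leftarrow2$, one of the sets $N(x,y)$ is $\{t_3>\min(t_1,t_2)\}$. It is not convex, and the mirror condition fails.

The same argument recovers the formula of Marshall and Martin for lattices of order ideals. There $\Gamma$ is the comparability graph, and the sets $N(x,y)$ are cut out by conditions of the same three kinds \cite[\S4]{MM}.
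\end{exa}

The cube condition is inherited by Hadamard products, so the theorem also applies to any Hadamard product of these examples.

\section{Networks}

Now let $\HH$ be any linearized Hopf monoid, commutative or not. An \emph{$\HH$-network} on $I$ is a sequence $x=(x^1,x^2,\dots)$ of objects, called \emph{layers}, whose ground sets are subsets of $I$, all but finitely many of them empty. Products and coproducts are taken layer by layer, and a coproduct is zero if it is zero on some layer. Networks form a linearized Hopf monoid, in which
\begin{equation}\label{layerwise}
x_t=y\quad\iff\quad (x^m)_t=y^m\text{ for all }m.
\end{equation}
For instance, a graph with numbered edges is a network in which each layer is one edge.

\subsection{The main theorem on networks}
Write $\#\phi$ for the number of satisfying assignments of a Boolean formula $\phi$. All formulas are in conjunctive normal form. For a finite set $\Lambda$ of objects, a \emph{$\Lambda$-network} is one whose nonempty layers are relabelings of members of $\Lambda$.

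\begin{thm}\label{dichotomy}
Let $\HH$ be a linearized Hopf monoid.
\begin{enumerate}
\item[(a)] Suppose that $\HH$ is commutative and satisfies the cube condition or the mirror condition. Then $S(x,y)=(-1)^{c(y)}a(x,y)$ for all networks $x,y$. For every finite $\Lambda$, the function $|S(x,y)|$ on $\Lambda$-networks is in $\sharpP$.
\item[(b)] Otherwise, there is a finite $\Lambda$ with the following property. From formulas $\phi,\psi$ in the same variables, one can construct in polynomial time $\Lambda$-networks $x,y$ and a rational number $M\neq0$ such that
$$S(x,y)=M\cdot(\#\phi-\#\psi),$$
and such that no $x_F$ other than $y$ is isomorphic to $y$. If $\HH$ is commutative, there are also networks $x,y$ with $(-1)^{c(y)}S(x,y)<0$.
\end{enumerate}
\end{thm}

Deciding whether $\#\phi=\#\psi$ is $\CeqP$-complete, by the parsimonious form of the Cook--Levin theorem. Ikenmeyer, Pak and Panova \cite[\S3.1]{IPP} showed that if the vanishing of an integer-valued function $f$ is $\CeqP$-hard under many-one reductions and $|f|\in\sharpP$, then the polynomial hierarchy collapses to its second level. This gives the following.

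\begin{cor}\label{no-formula}
In case \textup{(b)}, deciding whether $S(x,y)=0$ is $\CeqP$-hard, and $|S(x,y)|$ is not in $\sharpP$ unless the polynomial hierarchy collapses to its second level. The same is true of the antipode coefficients in the Hopf algebra of networks.
\end{cor}

The theorem concerns networks, and a Hopf monoid in case (b) may have a good formula on its own objects. Linear orders are an example. Section~\ref{applications} gives cases in which the hardness occurs in $\HH$ itself.

\subsection{Euler integrals}
Write $[P]$ for $1$ if $P$ is true and $0$ if it is false. All functions of real variables below depend only on the relative order of their arguments. As a function of one argument $u$, such a function is constant on each of the points and open intervals into which the other arguments divide $\Rr$. Define $\int f\,du$ to be the sum of its values on the intervals minus the sum of its values at the points. Up to sign, this is integration with respect to Euler characteristic \cite{Viro}. Nonempty open intervals and open rays have measure $1$. Half-open intervals and closed rays have measure $0$. Points and compact intervals have measure $-1$.

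Each new variable either starts a block of a composition or joins an existing one. Consequently iterated integrals do not depend on the order of integration, and the composition $F$ has measure $(-1)^{|I|-\ell(F)}$ in $\Rr^I$. Takeuchi's formula becomes
\begin{equation}\label{integral}
S(x,y)=(-1)^{|I|}\int_{\Rr^I}[x_t=y]\,dt.
\end{equation}

Call $f(t_1,\dots,t_k)$ \emph{definable} if there are networks $x,y$ on a set $\{1,\dots,k\}\sqcup U$ and a rational $\lambda\neq0$ such that
$$f(t)=\lambda\int_{\Rr^U}[x_{(t,u)}=y]\,du.$$
We call $(x,y)$ a \emph{gadget} for $f$, with \emph{terminals} $1,\dots,k$. Integrals of definable functions are definable. So are products, whichever variables the factors share: by \eqref{layerwise}, we may glue the gadgets along their common terminals, keeping their layers and their other points separate.

The next proposition supplies a Boolean variable $\sigma$ whose two values have opposite weights, and a constraint that forbids two such variables from both being true.

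\begin{prop}\label{switch}
In case \textup{(b)} of Theorem~\ref{dichotomy}, there are definable functions $\omega(r,t)$ and $\nu(r,t,t')$, a function $\sigma(r,t)$ with values in $\{0,1\}$, and a rational $m\neq0$ such that
$$\int\omega\,(1-\sigma)\,dt=m,\qquad \int\omega\,\sigma\,dt=-m,$$
and $\nu(r,t,t')=1-\sigma(r,t)\sigma(r,t')$ whenever $\omega(r,t)\omega(r,t')\neq0$. Each of $\omega$ and $\nu$ is nonzero at some point with distinct coordinates.
\end{prop}

\begin{proof}
The last assertion will be evident from the formulas for $\omega$ and $\nu$.

\textit{Step 1: Equality.} Suppose that some object $g$ on at least two points is not a product of smaller objects. Then $g_t=g$ exactly when $t$ is constant. Integrating out all but two coordinates shows that $[r=t]$ is definable.

Otherwise, every object is a product of one-point objects. If these all commuted, we would be in case (a). So there are one-point objects with $p\cdot q\neq q\cdot p$. Then $[(p\cdot q)_t=p\cdot q]=[t_1\leq t_2]$, and $[r=t]=[r\leq t][t\leq r]$ is again definable.

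Since $f(t,t,\dots)=-\int f(t,u,\dots)[u=t]\,du$, we may now identify variables in definable functions.

\textit{Step 2: The noncommutative case.} Suppose that $p\cdot q\neq q\cdot p$ for some objects $p,q$. Give the points of $p$ the coordinate $r$ and those of $q$ the coordinate $t$. The object $p\cdot q$ is sent to itself if $r\leq t$, and to $q\cdot p$ if $t<r$. Thus both $\leq$ and $<$ are definable. Put $\omega=[r\leq t]$, $\sigma=[r=t]$, $m=1$, and
$$\nu=-\iint[r<u][t\leq u][t'\leq u][u\leq v][t<v][t'<v]\,du\,dv.$$
Let $t,t'\geq r$. The variable $v$ ranges over an open ray. The variable $u$ ranges over $(r,v]$ if $t=t'=r$, and over $[\max(t,t'),v]$ otherwise. Hence $\nu=1-[t=r][t'=r]$, as required.

\textit{Step 3: Three types of failure.} From now on $\HH$ is commutative and fails both conditions. Choose objects $z\neq z'$ with $z_{AB|C}=z_{B|AC}=z_{BC|A}=z'$. Let $\rho_0(a,b,c)=[z_t=z']$, where $t$ takes the values $a,b,c$ on $A,B,C$, and let
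$$\rho(a,b,c)=\rho_0(a,b,c)\,\rho_0(c,b,a).$$
This function is definable and symmetric in $a$ and $c$. It vanishes when $a=b=c$. Its support is open, since $N(z,z')$ is open in $L_{z'}$. The region $b<\max(a,c)$ consists of the three walls in \eqref{cube} and the four chambers next to them, so $\rho=1$ there. Hence $\rho$ is determined by its values
$$\alpha\ \text{ on } a<c=b,\qquad \beta\ \text{ on } a=c<b,\qquad \gamma\ \text{ on } a<c<b,$$
and openness gives $\alpha,\beta\leq\gamma$. There are three types:
\begin{enumerate}
\item[(i)] $\alpha=\beta=1$, so that $\rho=1-[a=b=c]$;
\item[(ii)] $\alpha=1$ and $\beta=0$, so that $\rho=1-[a=c\leq b]$;
\item[(iii)] $\alpha=0$.
\end{enumerate}
The failure of the mirror condition gives a definable function $\rho'$ with the same description, but with all inequalities between $a,b,c$ reversed. Every argument about $\rho$ has a mirror image for $\rho'$. So we may assume that $\rho$ has type (i) or (ii), or else that both $\rho$ and $\rho'$ have type (iii). Put
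$$E(r,t)=1+[r=t].$$

\textit{Step 4: Type \textup{(i)}.} Here $\int\rho(r,t,u)\,du=E(r,t)$. Take $\omega=E$, $\nu=\rho$, $\sigma=[r=t]$ and $m=2$.

\textit{Step 5: Types \textup{(ii)} and \textup{(iii)}.} We claim that $[r<t]$ and $[r\neq t]$ are definable, and that $E$ is a pointwise limit of definable functions. Such limits are closed under products and integration, because each function has finitely many values and these operations are polynomial in them.

In type (ii), we have $\rho(t,r,t)=[r<t]$ and $\rho(r,r,t)=[r\neq t]$. Moreover $\int\rho(u,r,t)\,du=1+[t\leq r]$, and $(1+[t\leq r])(1+[r\leq t])=2E$.

Now let $\rho$ and $\rho'$ have type (iii). Then $\rho(r,r,t)=[r<t]$. If $\gamma=1$, then $\int[c<a]\,\rho\,dc=[a\neq b]$, and the mirror image of this applies if the corresponding value $\gamma'$ of $\rho'$ is $1$. If $\gamma=\gamma'=0$, then $\rho\rho'=[\min(a,c)<b<\max(a,c)]$, and $\int\rho\rho'\,dc=[a\neq b]$.

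To approximate $E$, write
$$\rho(u,b,v)=1-[u\leq b][v\leq b]+\gamma\,[u<b][v<b]+(\beta-\gamma)[u=v<b].$$
Integrating term by term, we obtain the definable function
$$\iint[u<a][v<c]\,\rho(u,b,v)\,du\,dv=[b<\max(a,c)]+2\gamma-\beta.$$
Since $2\gamma-\beta\geq0$, the powers of this function, suitably scaled, converge to $[b<\max(a,c)]$. It follows that
$$[r<\max(t,u,v)]=\int[r<\max(t,w)]\,[w<\max(u,v)]\,dw$$
is a limit of definable functions. Using $\rho'$, so is $[\min(t,u,v)<r]$. Finally,
$$\iint[\min(t,u,v)<r<\max(t,u,v)]\,du\,dv=E(r,t).$$
Indeed, if $t=r$, then $u$ and $v$ must lie on opposite sides of $r$, which gives $2$. If $t>r$, the integrand is $1-[u\geq r][v\geq r]$, which gives $1$, and the case $t<r$ is similar. This proves the claim.

\textit{Step 6: The sign function.} We continue with types (ii) and (iii). We have
$$\int[u<t]\,E(r,u)^2\,du=1-3[r<t].$$
By Step 5, some definable function is therefore positive for $t<r$ and negative for $t>r$. Multiply it by $[r\neq t]$ and clear denominators. We obtain a definable $f(r,t)$ that vanishes for $t=r$ and takes integer values $(p,q)$ of opposite signs for $t<r$ and $t>r$.

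Exchanging the variables gives the values $(q,p)$. The definable function $[r\neq t]\int[u<t]f(r,u)\,du$ has the values $(p,p+q)$. If $|p|<|q|$, these again have opposite signs, and the sum of their absolute values is smaller. By Euclid's algorithm we reach a pair $(p,-p)$, so $\omega=\sgn(r-t)$ is definable. Take $\sigma=[t>r]$, $m=1$, and
$$\nu=\int[u<t][u<t']\,\omega(r,u)\,du=1-[t>r][t'>r].\qedhere$$
\end{proof}

For a graph $G$, let $\iota(G)=\sum_X(-1)^{|X|}$, summed over the independent sets $X$. Such Euler characteristics are known to be hard to compute \cite{RS,SL}. We need the following signed version of the usual reduction.

\begin{lem}\label{sat}
From formulas $\phi,\psi$ in variables $v_1,\dots,v_k$, one can construct in polynomial time a graph $G$ with $\iota(G)=(-1)^{k+1}(\#\phi-\#\psi)$.
\end{lem}

\begin{proof}
Introduce a variable $v_0$. Add the literal $v_0$ to each clause of $\phi$, and $\bar v_0$ to each clause of $\psi$. For $0\leq i\leq k$, take a triangle on vertices $v_i,\bar v_i,v_i^*$. For each clause, add a vertex adjacent to its literals. Finally, add two adjacent vertices $p,q$, both adjacent to $\bar v_0$.

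Toggling $v_i^*$ cancels the independent sets that contain neither $v_i$ nor $\bar v_i$. Each remaining set meets the triangles in a truth assignment, which contributes the sign $(-1)^{k+1}$. Summing over the choice of a clause vertex gives $1$ if the clause is satisfied and $0$ otherwise. Summing over $p$ and $q$ gives $1$ if $v_0$ is false and $-1$ if it is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
In case (a), commutativity and the conditions \eqref{cube} and \eqref{mirror} pass to networks layer by layer, so Theorem~\ref{antipode-theorem} applies. For $\Lambda$-networks, components and coproducts can be computed from a finite table. The routes counted in Corollary~\ref{normal-form}, or in its mirror image, can thus be recognized in polynomial time.

In case (b), fix gadgets for the functions $\omega$ and $\nu$ of Proposition~\ref{switch}. Let $G=(V,E)$ be a simple graph. Sorting the points $t\in\Rr^V$ by the set $X=\{v:\sigma(r,t_v)=1\}$, we find that
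\begin{equation}\label{count}
\iint\prod_{v\in V}\omega(r,t_v)\prod_{uv\in E}\nu(r,t_u,t_v)\,dt\,dr=m^{|V|}\,\iota(G).
\end{equation}
Glue one gadget for each factor of the integrand, obtaining networks $x,y$ on a set $I$. If $\lambda_\omega$ and $\lambda_\nu$ are the scalars of the two gadgets, then \eqref{integral} gives
\begin{equation}\label{coefficient}
S(x,y)=(-1)^{|I|}\,(m/\lambda_\omega)^{|V|}\,\lambda_\nu^{-|E|}\,\iota(G).
\end{equation}
With Lemma~\ref{sat}, this is the required identity.

Next we rule out isomorphic terms. Let $g$ be an object on a nonempty set of least possible size. Then $g_t=g$ if $t$ is constant, and $g_t=0$ otherwise. For each $i\in I$, add to both $x$ and $y$ two new layers, each a copy of $g$ on $i$ and on fresh points. Every term of Takeuchi's formula extends uniquely, with the same sign, so $S(x,y)$ is unchanged. An isomorphism from $x_F$ to $y$ preserves the ground set of each layer, and therefore fixes every $i\in I$. Hence $x_F=y$.

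Finally, let $\HH$ be commutative, and take $G=K_4$ in \eqref{coefficient}. Then $|V|$ and $|E|$ are even, $\iota(G)=-3$, and $|I|$ is odd, so $S(x,y)>0$. Since $\omega$ and $\nu$ are nonzero at points with distinct coordinates, the terminals of each gadget lie in distinct components of its second network. It follows that $c(y)=1+k|V|+l|E|$ for integers $k,l$ that depend only on the gadgets. Thus $c(y)$ is odd, and $(-1)^{c(y)}S(x,y)<0$.
\end{proof}

\section{Hypergraphs and Boolean functions}\label{applications}

In the Hopf monoid of hypergraphs studied in \cite{BB,BBM}, the product is disjoint union and the coproduct takes induced subhypergraphs. Let $\chi_H(k)$ count the $k$-colorings of $H$ with no monochromatic edge. Since $\binom{-1}{\ell}=(-1)^\ell$, the coefficient of the edgeless hypergraph in $S(H)$ is $\chi_H(-1)$. When $H$ is a graph, its absolute value counts acyclic orientations \cite{Stanley}. Edges of size 3 already destroy any such interpretation.

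\begin{cor}\label{hypergraphs}
For 3-uniform hypergraphs $H$, deciding whether $\chi_H(-1)=0$ is $\CeqP$-hard. Hence $|\chi_H(-1)|$ is not in $\sharpP$, unless the polynomial hierarchy collapses to its second level.
\end{cor}

\begin{proof}
Given a simple graph $G=(V,E)$, let $H_G$ have a vertex $r$ and two vertices $v,v'$ for each $v\in V$. Its edges are $\{r,v,v'\}$ for $v\in V$ and $\{r,u,v\}$ for $uv\in E$. Each edge contributes the function $\rho$ of type (i) to the integrand in \eqref{integral}. By Step 4 and \eqref{count},
$$\chi_{H_G}(-1)=-2^{|V|}\,\iota(G).$$
Now apply Lemma~\ref{sat}.
\end{proof}

The same conclusion holds for simplicial complexes under join, presented by their minimal nonfaces. This supports the assessment of Marshall and Martin \cite[\S5]{MM} that a cancellation-free formula for that Hopf monoid is unobtainable.

It also applies inside the graph algebra. Let $\eta$ be the character that detects triangle-free graphs, one of the avoidance characters of \cite[\S3.1]{HM}. Then $\eta^{-1}$ is the value of $\chi(-1)$ on the hypergraph of triangles. Subdividing every edge of $G$ multiplies $\iota(G)$ by $(-1)^{|V|}$, because summing over the new vertices leaves a signed count of vertex covers. So we may assume that $G$ is triangle-free. Attach a leaf to each vertex of $G$ and take the cone. The triangles of the resulting graph are the edges of $H_G$, so the vanishing of $\eta^{-1}$ is $\CeqP$-hard.

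A \emph{Boolean function} on $I$ is a map $z:2^I\to\Rr$ with $z(\0)=0$. These are the objects of a commutative Hopf monoid \cite{AA}. The product is direct sum, $z|_T$ is restriction, and $z/_T(X)=z(X\cup T)-z(T)$. Call a Hopf submonoid \emph{additive} if it contains the identically zero functions and is closed under pointwise addition. Submodular functions, which correspond to generalized permutahedra, are an example. For additive submonoids the dichotomy needs no networks.

\begin{cor}\label{boolean}
Let $\HH$ be an additive Hopf monoid of Boolean functions. Then $(-1)^{c(y)}S(x,y)\geq0$ for all objects $x,y$ if and only if $\HH$ satisfies the cube condition or the mirror condition. If it satisfies neither, then the vanishing of $S(x,y)$ is $\CeqP$-hard, where $x$ and $y$ are given as sums of functions of boundedly many points, with multiplicities written in binary.
\end{cor}

\begin{proof}
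One direction is Theorem~\ref{antipode-theorem}. For the other, take networks $x,y$ on $I$ from Theorem~\ref{dichotomy}(b). Extend each layer to $I$ by taking its product with a zero function. For a positive integer $K$, the functions $\hat x=\sum_mK^mx^m$ and $\hat y=\sum_mK^my^m$ belong to $\HH$.

The map $z\mapsto z_t$ respects pointwise addition. The differences $(x^m)_t-y^m$ and $(y^m)_t-y^m$ take values in a finite set that depends only on $\Lambda$. So for a large enough constant $K$, we have $\hat x_t=\hat y$ exactly when $x_t=y$, and $\hat y_t=\hat y$ exactly when $y_t=y$. Therefore $S(\hat x,\hat y)=S(x,y)$ and $c(\hat y)=c(y)$.
\end{proof}

On three points $a,b,c$, the function $z(X)=[X=\{a,c\}]$ violates the cube condition, and $z(X)=[X=\{b\}]$ violates the mirror condition. Hence Aguiar and Ardila's formula for submodular functions has no cancellation-free extension to all Boolean functions presented in this way, unless the polynomial hierarchy collapses.

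\end{document}
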